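\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\wt}{\widetilde}
\begin{document}

\begin{center}
{\Large\bf A short proof of Tumarkin's classification of\\
hyperbolic Coxeter $n$-polytopes with $n+2$ facets}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\parbox{11cm}{\small {\it Abstract.}
Tumarkin determined the non-compact hyperbolic Coxeter polytopes of finite
volume that are products of two simplices of dimension at least two, or
pyramids over products of two simplices. We give a proof that can be
followed in full by hand. For products, no table of candidate diagrams is
needed. The $200$ pyramids are the solutions of one inequality
$\rho_1+\rho_2\le1$, in which each $\rho_i$ is read off a Euclidean simplex.}
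\end{center}

\section{Introduction}

A convex polytope in $\HH^n$ is a {\it Coxeter polytope} if each of its
dihedral angles has the form $\pi/m$ with $m\ge2$ an integer. All our
hyperbolic polytopes have finite volume, and ideal vertices count as faces.

Those with $n+2$ facets were found in three steps. The simplicial prisms are
due to Kaplinskaja~\cite{Kap}, the other compact polytopes to
Esselmann~\cite{Ess}, and the other non-compact ones to Tumarkin~\cite{T}.
We reprove both theorems of~\cite{T}.

For products, the proof in~\cite{T} enumerates the admissible ways of joining
two Lann\'er diagrams, including infinite families, and then computes their
determinants. We start from the same two Lann\'er diagrams but avoid the
enumeration. When they are joined by one edge, the ideal vertex imposes an
equation on two numbers, each depending on only one of the diagrams. When
there are more edges, a parity argument and Pythagoras' theorem at the ideal
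vertex suffice.

For pyramids, \cite{T} glues pairs of diagrams from the classification of
non-compact hyperbolic simplices and tests each result at all its vertices.
We need neither that classification nor those tests. One inequality in the
upper half-space gives necessity, existence and finiteness of volume
together.

Several of the tools are borrowed. The weight $\lambda$ below is the
reciprocal of Vinberg's local determinant~\cite{V2}; see also its use by
Felikson and Tumarkin~\cite{FT}. The idea of restricting the nodes at which a
Lann\'er diagram can be extended is in~\cite{Ess}. For pyramids in $\HH^3$
the half-space picture is that of Komori and Umemoto~\cite{KU}, and the sum
$\rho_1+\rho_2$ is a geometric form of \cite[Prop.~12]{V2}.

\section{Diagrams and weights}
\label{prelim}

A polytope $P\subset\HH^n$ is given by a cone
$K=\{x\in\RR^{n,1}:(x,e_i)\le0\}$, where the $e_i$ are the outward unit
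normals of its facets. Their Gram matrix $G$ determines $P$ up to isometry.
We regard the $e_i$ as the nodes of the Coxeter diagram. Two nodes have
{\it label} $m(e_i,e_j)=m$ if $(e_i,e_j)=-\cos(\pi/m)$, and they are joined
by an edge unless they are orthogonal. A path with successive labels
$p,q,\dots$ is written $[p,q,\dots]$. Subdiagrams are always induced, and
$\det T$ is the determinant of the Gram matrix $G(T)$ of a diagram $T$.

A diagram is {\it elliptic} if its Gram matrix is positive definite. It is
{\it affine} if it is connected and its Gram matrix is positive semidefinite
and singular. It is a {\it Lann\'er diagram} if it is neither elliptic nor
affine, but all its proper subdiagrams are elliptic. We use Coxeter's lists
of connected elliptic and affine diagrams~\cite{C} and the following two
classical results.

\medskip\noindent
{\bf Faces} \cite[\S3]{V1}. The elliptic subdiagrams are exactly the sets of
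facets passing through the faces of $P$ other than ideal vertices. A small
horosphere about an ideal vertex meets $P$ in an orthogonal product of
Euclidean Coxeter simplices. The facets through this vertex form mutually
orthogonal affine diagrams, one for each simplex.

\medskip\noindent
{\bf Lann\'er's list} \cite{L}. Lann\'er diagrams are connected and have
negative determinant. Those of order $3$ have finite labels $p,q,r$ with
$\frac1p+\frac1q+\frac1r<1$. Those of larger order are:
\begin{itemize}
\item the paths $[3,5,3]$, $[4,3,5]$, $[5,3,5]$, $[3,3,3,5]$, $[4,3,3,5]$,
$[5,3,3,5]$;
\item $\wt B_3$ and $\wt B_4$ with the label $4$ replaced by $5$;
\item the cycles with labels $(3,3,3,4)$, $(3,3,3,5)$, $(3,4,3,4)$,
$(3,4,3,5)$, $(3,5,3,5)$, $(3,3,3,3,4)$.
\end{itemize}

Any $n+2$ vectors $e_i$ spanning $\RR^{n,1}$ satisfy a single linear relation
up to scale. Write it as
$\sum_{i\in I}\alpha_ie_i=\sum_{j\in J}\alpha_je_j$, with $I,J$ disjoint and
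all coefficients positive. In the coordinates $y_i=-(x,e_i)$,
\begin{equation}
\label{cone}
K=\Bigl\{y\in\RR_{\ge0}^{\,n+2}:\ \sum_{i\in I}\alpha_iy_i=
\sum_{j\in J}\alpha_jy_j\Bigr\}.
\end{equation}

\begin{lemma}
A Coxeter polytope in $\HH^n$ with $n+2$ facets is combinatorially a product
of two simplices of positive dimension, or a pyramid over such a product.
\end{lemma}

\begin{proof}
The cone has interior points and no redundant inequality, so $|I|,|J|\ge2$.
By~\eqref{cone}, $P$ is a $k$-fold pyramid over
$\Delta^{|I|-1}\times\Delta^{|J|-1}$, where $k=n+2-|I|-|J|$. If $k>0$, the
facets in $I\cup J$ meet in a face of dimension $k-1$. Their normals are
linearly dependent, so this face is an ideal vertex and $k=1$.
\end{proof}

The {\it weight} of a node $t$ in a non-singular diagram $T$ is
$$\lambda(T,t)=\frac{\det(T\setminus t)}{\det T}=\bigl(G(T)^{-1}\bigr)_{tt}.$$
For elliptic $T$, the number $1/\lambda$ is the squared distance from $t$ to
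the span of the other nodes. Hence $\lambda$ is at least $1$, depends only on
the component of $t$, and does not decrease when $T$ is enlarged.

For a single edge with label $m$ we have $\lambda=1/\sin^2(\pi/m)$. For
$A_k$, $B_k$, $D_k$, $E_k$, $F_4$ the determinant of $2G$ is $k+1$, $2$, $4$,
$9-k$, $1$ respectively. This gives the following weights.
\begin{center}
\begin{tabular}{ll}
$A_k$ & $2i(k+1-i)/(k+1)$ at the $i$-th node\\
$B_k=[3,\dots,3,4]$ & $2i$ at the $i$-th node for $i<k$, and $k$ at the last node\\
$D_k$ & $k/2$ at the two leaves of the fork, $2$ at the third leaf\\
$E_6$, $E_7$ & $8/3$ and $3$, respectively, at the end of a longest arm\\
$F_4$ & $4$ at either end
\end{tabular}
\end{center}
Both classifications use the same invariant. For a node $t$ of a Lann\'er or
affine diagram $X$, put
$$\ell(X,t)=\max_{x\ne t}\lambda(X\setminus x,t).$$

\section{Products of two simplices}

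\begin{theorem}
\label{th-prod}
Up to isometry, exactly one non-compact hyperbolic Coxeter polytope of finite
volume is combinatorially a product of two simplices of dimension at least
two. It lies in $\HH^4$ and has the diagram $\Sigma_0$ of Fig.~\ref{fig}.
\end{theorem}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[v/.style={circle,draw,fill=white,inner sep=2pt}]
\node[v,label=left:$u$] (u) at (-1.2,0) {};
\node[v,label=above:$a_1$] (a1) at (0,.7) {};
\node[v,label=below:$a_2$] (a2) at (0,-.7) {};
\node[v,label=above:$b_1$] (b1) at (1.4,.7) {};
\node[v,label=below:$b_2$] (b2) at (1.4,-.7) {};
\node[v,label=right:$w$] (w) at (2.6,0) {};
\draw (a1)--(b1)--(b2)--(a2)--(a1);
\draw (a1)--node[above]{$4$}(u)--node[below]{$4$}(a2);
\draw (b1)--node[above]{$4$}(w)--node[below]{$4$}(b2);
\end{tikzpicture}
\caption{The diagram $\Sigma_0$. The edges of the square $a_1a_2b_2b_1$ have
label $3$, and the edges $ua_i$, $wb_i$ have label $4$.}
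\label{fig}
\end{figure}

Let $P\subset\HH^n$ be a non-compact Coxeter polytope of this combinatorial
type, with diagram $\Sigma$. The two simplices split $\Sigma$ into disjoint
subdiagrams $L,L'$ of order at least $3$. Thus $n=|L|+|L'|-2\ge4$, and
$\det\Sigma=0$ because there are $n+2$ normals. The next lemma is the common
starting point of \cite{Ess} and~\cite{T}.

\begin{lemma}
\label{basic}
A subdiagram containing neither $L$ nor $L'$ is either elliptic, or affine of
order $n$. At least one such subdiagram $S$ is affine. Both $L$ and $L'$ are
Lann\'er diagrams.
\end{lemma}

\begin{proof}
The polytope is simple, and a set of facets has a common point exactly when
it contains neither $L$ nor $L'$. The first two claims follow, with $S$ the
diagram of an ideal vertex. It also follows that $L$ is not elliptic, while
its proper subdiagrams are. If $L$ were affine, some positive combination
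$\delta$ of its nodes would be orthogonal to $L$. Then $\delta\in K$, and
$\delta\ne0$ since it has negative product with interior points of $K$. So
$\delta$ would be a common point of the facets of $L$, which is impossible.
The same applies to $L'$.
\end{proof}

We fix $S$; it omits exactly one node of $L$ and one of $L'$. Call a
subdiagram {\it small} if it is connected and contains neither $L$ nor $L'$.
Call an edge between $L$ and $L'$ a {\it bridge}. Since $S$ is connected, it
contains a bridge. Lemma~\ref{basic} and Coxeter's lists give three rules.
\begin{itemize}
\item[(R1)] A small subdiagram containing a cycle is $\wt A_{n-1}$. In
particular, no triangle contains a bridge.
\item[(R2)] A small subdiagram of order at least $4$ with a label $\ge5$ is
$H_4=[5,3,3]$.
\item[(R3)] A small path $[p,q,r]$ with $p\ge4$ is $[4,3,3]$, $[5,3,3]$ or
$[4,3,4]$.
\end{itemize}

\begin{lemma}
\label{ends}
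If $a\in L$ is an end of a bridge, then one of the following holds.
\begin{itemize}
\item[{\sc (i)}] $|L|=3$, and the labels of $L$ at $a$ are at most $5$.
\item[{\sc (ii)}] $L$ is $[4,3,5]$, $[3,3,3,5]$ or $[4,3,3,5]$, and $a$ is its
first node.
\item[{\sc (iii)}] $L$ is the cycle $(3,3,3,4)$ or $(3,3,3,3,4)$, and $a$ is as
far as possible from the edge labelled $4$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $ab$ be a bridge and $b'$ a neighbour of $b$ in $L'$. For every connected
proper subdiagram $T\subset L$ containing $a$, the diagram $T\cup\{b,b'\}$ is
small. If $|L|=3$, then (R2) gives {\sc (i)}.

Let $|L|\ge4$. Any $T$ as above can be enlarged to one of order at least $3$,
so by (R2) it has no label $5$. If $L$ has a label $5$, this leaves only
{\sc (ii)} in Lann\'er's list.

Otherwise $L$ is a cycle. The nodes $a$, $b$ and the two neighbours of $a$ in
$L$ form a small diagram of order $4<n$. It is elliptic and has a branch
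node, so it has no label $4$. Thus $a$ is on no edge labelled $4$. Also $a$
lies in no $F_4\subset L$, because no connected elliptic or affine diagram of
order $6$ contains $F_4$. This gives {\sc (iii)}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-prod}]
{\bf 1.} {\it There is more than one bridge.}
Suppose that $ab$ is the only one, and put $c=-(a,b)$. For $a\in T\subset L$
and $b\in T'\subset L'$, expansion of the determinant gives
(cf.\ \cite[Prop.~13]{V2})
$$\det(T\cup T')=\det T\,\det T'\,
\bigl(1-c^2\lambda(T,a)\lambda(T',b)\bigr).$$
The last factor is non-negative when $T$ and $T'$ are proper, and it vanishes
when $T\cup T'=S$. So the maxima $\ell=\ell(L,a)$ and $\ell'=\ell(L',b)$ are
attained on $S\cap L$ and $S\cap L'$. The factor also vanishes when
$T\cup T'=\Sigma$. With $\mu=-\lambda(L,a)$ and $\mu'=-\lambda(L',b)$, we get
\begin{equation}
\label{two}
\ell\ell'=\mu\mu'=1/c^2.
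\end{equation}

The labels of $S$ are at most $4$, so $1/c^2$ is $4$ or $2$. If $|L|=3$, let
$p\ge q$ be the labels of $L$ at $a$, and let $r$ be the third label. Then
$\ell=1/\sin^2(\pi/p)$. This value is attained on $S\cap L$, so $p\le4$.
Lemma~\ref{ends} and the weights of Section~\ref{prelim} now give all values
of $\ell$, and likewise of $\ell'$:
$$
\begin{array}{c|ccccccc}
L & p=3 & p=4 & [4,3,5] & [3,3,3,5] & [4,3,3,5] & \text{4-cycle} & \text{5-cycle}\\
\hline
\ell & 4/3 & 2 & 3 & 8/5 & 4 & 2 & 12/5
\end{array}
$$
No product of two entries is $2$, and the only products equal to $4$ are
$2\cdot2$ and $\frac43\cdot3$. We show that $\mu\mu'\ne4$ in both cases. For
$|L|=3$,
$$\mu=\mu(p,q,r)=\frac{1-\gamma^2}{\alpha^2+\beta^2+\gamma^2+2\alpha\beta\gamma-1},$$
where $\alpha,\beta,\gamma$ are the cosines of $\pi/p,\pi/q,\pi/r$. This is a
decreasing function of each label.

Let $\ell=\ell'=2$. The values $\mu(4,2,5)=\sqrt5$ and $\mu(4,3,3)=3/\sqrt2$
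lie between $2$ and $3$. All other values are below $1.1$, since
$\mu(4,2,6)=\mu(4,4,3)=1$, $\mu(4,3,4)=2/3$, and the $4$-cycle has
$\mu=4/(1+2\sqrt2)$. So $\mu\mu'>4$ or $\mu\mu'<3.3$.

Let $\ell=4/3$ and $\ell'=3$. Then $\mu<3.1$, since $\mu(3,2,7)=3.04\ldots$
and $\mu(3,3,4)=\sqrt2$. For $L'=[4,3,5]$ we have $\mu'=\sqrt5-1<1.25$. So
$\mu\mu'<4$. Both cases contradict~\eqref{two}.

\medskip\noindent
{\bf 2.} {\it Any two ends of bridges in $L$ are adjacent, and the same holds
in $L'$.}
Suppose that $a_1,a_2\in L$ are distinct non-adjacent ends of bridges. By
Lemma~\ref{ends}, $L$ is a path $a_1,y,a_2$ with labels at most $5$. As it is
a Lann\'er diagram, we may assume that $m(a_1,y)=5$ and $m(y,a_2)\ge4$.

Consider any bridge from $a_1$ or $y$ to a node $b_1\in L'$. By (R2), this
bridge and all edges of $L'$ at $b_1$ have label $3$, and $|L'|=3$. The other
two nodes $b_2,w$ of $L'$ then have $m(b_2,w)\ge4$, so $b_1$ is the same for
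all such bridges. By (R1), $a_1b_1$ is the only bridge at $a_1$ or $y$.

Suppose that $a_2b_1$ is the only bridge at $a_2$. Its label is $3$ by (R3).
The diagram $S$ consists of two nodes of $L$, the node $b_1$, and a neighbour
of $b_1$ in $L'$. So $S$ is $D_4$, $B_4$ or $H_4$, none of which is affine.

We may therefore assume that $a_2b_2$ is a bridge. By (R1) and (R3), the
nodes $y,a_2,b_2,w$ form the path $[4,3,4]$. Then $L'$ is a triangle with
labels $3,3,4$, and by (R1) there are no further bridges.

Now expand $\det(2G)$ modulo $2$ in the ring of algebraic integers. The
diagonal entries are $2$, and a permutation and its inverse contribute equal
terms. So only the perfect matchings of $\Sigma$ matter. A matching that uses
an edge labelled $4$ contributes a multiple of $(\sqrt2)^2$. The only other
matching is $\{a_1y,\,a_2b_2,\,b_1w\}$, and it contributes the unit
$-\bigl(\frac{1+\sqrt5}2\bigr)^2$. Hence $\det\Sigma\ne0$, a contradiction.

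\medskip\noindent
{\bf 3.} {\it The diagram is $\Sigma_0$.}
By Step~2 and (R1), any two bridges are disjoint and span a square $\wt A_3$.
By Step~1 there are two bridges $a_1b_1$ and $a_2b_2$. So $n=4$,
$L=\{a_1,a_2,u\}$ and $L'=\{b_1,b_2,w\}$. There is no third bridge, since it
would make all labels of $L$ equal to $3$.

Put $p_i=m(u,a_i)$ and $q_i=m(w,b_i)$. These are at most $5$ by
Lemma~\ref{ends}. As $L$ is a Lann\'er diagram, $p_1,p_2$ are at least $3$ and
not both $3$; the same holds for $q_1,q_2$. By (R2), if one of $p_i,q_i$ is
$5$, the other is $3$. So each of the pairs $\{p_1,p_2\}$, $\{q_1,q_2\}$ is
one of
$$\{4,4\},\quad\{3,4\},\quad\{3,5\},\quad\{4,5\},$$
and if one of them is $\{4,5\}$, the other is $\{3,4\}$.

Put $\sigma=\cos\frac\pi{p_1}+\cos\frac\pi{p_2}$ and
$t=(\cos\frac\pi{p_1}-\cos\frac\pi{p_2})/\sigma$, and define $\sigma',t'$
from $q_1,q_2$ in the same way. The vector $\xi=u/\sigma-w/\sigma'$ is
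orthogonal to the ideal vertex $\delta=a_1+a_2+b_1+b_2$. The Euclidean space
$\delta^\perp/\RR\delta$ has the orthogonal basis
$$a_1+a_2-b_1-b_2,\qquad a_1-a_2+b_1-b_2,\qquad a_1-a_2-b_1+b_2.$$
These vectors have squared lengths $4,4,8$, and their products with $\xi$ are
$-2$, $t'-t$, $-t-t'$. Therefore
$$\frac1{\sigma^2}+\frac1{\sigma'^2}=(\xi,\xi)
=1+\frac{(t-t')^2}4+\frac{(t+t')^2}8\le1+\frac{t^2+t'^2}2 .$$
In other words $g+g'\le2$, where $g=2/\sigma^2-t^2$ and
$g'=2/\sigma'^2-t'^2$. The values of $g$ on the four pairs above are
$$1,\quad 1.34\ldots,\quad 1.11\ldots,\quad 0.86\ldots.$$
The last occurs only together with the second. Hence both pairs are
$\{4,4\}$, and $\Sigma=\Sigma_0$.

\medskip\noindent
{\bf 4.} {\it The polytope exists.}
The matrix $G(\Sigma_0)$ has a kernel vector, corresponding to the relation
$$\sqrt2\,u+a_1+a_2=\sqrt2\,w+b_1+b_2 .$$
Since $\Sigma_0$ contains both $B_4$ and a Lann\'er diagram, $G(\Sigma_0)$ is
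the Gram matrix of six vectors that span $\RR^{4,1}$ and satisfy this
relation. By~\eqref{cone}, they define a cone $K$ over
$\Delta^2\times\Delta^2$.

Each of the nine extreme rays of $K$ is orthogonal to four independent
normals. These form the diagram $\wt A_3$ (once), $\wt C_3$ (twice), $B_4$
(four times) or $B_2+B_2$ (twice). So three rays are isotropic and six are
timelike. The vector $z=\sqrt2\,u+a_1+a_2$ has $(z,z)=-1$, and $(z,x)\le0$ on
$K$. Hence all nine rays lie in the same half of the closed light cone, and
$K$ defines a Coxeter polytope of finite volume with three ideal vertices.
\end{proof}

\section{Pyramids}

A {\it factor} is an affine diagram $S$ together with an extra node $v$ and
finite labels $m_j=m(v,j)$, $j\in S$, not all equal to $2$. Factors are taken
up to isomorphisms fixing $v$. Let $d=|S|-1$, and let $e_j\in\RR^d$ be the
outward unit normals of a Euclidean simplex with diagram $S$. Put
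$$c_j=\cos\frac\pi{m_j},\qquad
\Delta=\{x\in\RR^d:(x,e_j)\le c_j\text{ for all }j\in S\},\qquad
\rho=\max_{x\in\Delta}|x|^2 .$$
Then $\Delta$ is a $d$-simplex with diagram $S$.

\begin{lemma}
\label{ball}
The isometry classes of Coxeter pyramids over products of two simplices
correspond bijectively to the unordered pairs of factors with
$\rho_1+\rho_2\le1$. The pyramid has dimension $d_1+d_2+1$, and its diagram
is obtained by identifying the nodes $v$ of the two factors.
\end{lemma}

\begin{proof}
The apex lies on $n+1$ facets, so it is ideal. Place it at $\infty$ in the
upper half-space $\{(x,h):x\in\RR^{n-1},\,h>0\}$. Normalize so that the base
lies on the unit hemisphere about the origin. Then
\begin{equation}
\label{region}
P=\{(x,h):\ x\in\Delta_1\times\Delta_2,\ \ |x|^2+h^2\ge1\},
\end{equation}
where $\Delta_1\times\Delta_2$ is an orthogonal product of Euclidean Coxeter
simplices. There are exactly two simplices because the product has dimension
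$n-1$ and has $n+1$ facets.

The base is adjacent to every other facet. Its dihedral angle with the wall
$(x,e)\le c$, where $|e|=1$, is $\arccos c$. So $\Delta_1$ and $\Delta_2$ are
the simplices of two factors. The vertical edges of $P$ end on the closed
hemisphere. This says that $\Delta_1\times\Delta_2$ lies in the closed unit
ball, that is, $\rho_1+\rho_2\le1$.

Conversely, take two factors with $\rho_1+\rho_2\le1$. The closed hemisphere
has a point above each vertex of $\Delta_1\times\Delta_2$, and \eqref{region}
is the convex hull of these points and $\infty$. It is therefore a pyramid of
finite volume, and it has the prescribed angles. Finally, the apex is the
only vertex on $n+1$ facets, so $P$ determines the pair of factors.
\end{proof}

The normals of an affine diagram satisfy a relation $\sum n_je_j=0$, which we
scale so that $\min n_j=1$. For $\wt A_d$, $\wt D_d$, $\wt E_d$ the $n_j$ are
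the usual integer marks. In the other cases they are
$$
\begin{array}{ll}
\wt B_d:\ 1,1,2,\dots,2,\sqrt2; &\quad \wt C_d:\ 1,\sqrt2,\dots,\sqrt2,1;\\[2pt]
\wt F_4:\ 1,2,3,2\sqrt2,\sqrt2; &\quad \wt G_2:\ 1,2,\sqrt3.
\end{array}
$$
The nodes with $n_j=1$ are called {\it special}. They are all equivalent
under the symmetries of $S$. We name factors as follows.
\begin{itemize}
\item $I(k,m)$, with $2\le k\le m$ and $m\ge3$, has $S=\wt A_1$ and labels
$k,m$.
\item For $d\ge2$, the name of $S$ alone means that $v$ is joined to just one
node, a special one, with label $3$. We write $S^{(4)}$ if this label is $4$.
\item In $\wt B_3'$ and $\wt C_2'$, the node $v$ is joined only to the node
with $n_j=\sqrt2$, with label $3$.
\item In $\wt C_d^{\,\circ}$, the node $v$ is joined to the two ends of
$\wt C_d$, with labels $3$.
\end{itemize}

\begin{lemma}
\label{factors}
Every factor has $\rho\ge1/4$. The factors with $\rho\le3/4$ are the $38$
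listed in Table~\ref{tab}.
\end{lemma}

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|l|c}
$\rho$ & factors & number\\ \hline
$1/4$ & $I(k,3)$ & 2\\
$1/3$ & $\wt A_2,\ \wt G_2$ & 2\\
$1/2$ & $I(k,4),\ \wt C_2,\ \wt C_2',\ \wt C_2^{\,\circ},\ \wt A_3,\ \wt B_3,\
         \wt B_4,\ \wt D_4,\ \wt F_4,\ \wt E_8$ & 12\\ \hline
$3/5$ & $\wt A_4$ & 1\\
$5/8$ & $\wt B_5,\ \wt D_5$ & 2\\
$\cos^2\frac\pi5$ & $I(k,5)$ & 4\\
$2/3$ & $\wt A_2^{(4)},\ \wt G_2^{(4)},\ \wt E_6$ & 3\\ \hline
$3/4$ & $I(k,6),\ \wt B_3',\ \wt C_3,\ \wt C_3^{\,\circ},\ \wt A_5,\ \wt B_6,\
         \wt D_6,\ \wt E_7$ & 12
\end{tabular}
\caption{The factors with $\rho\le3/4$, in increasing order of $\rho$.
In $I(k,m)$ the label $k$ runs from $2$ to $m$.}
\label{tab}
\end{table}

\begin{proof}
The factor $I(k,m)$ has $\rho=\cos^2(\pi/m)$, which settles $d=1$. Let
$d\ge2$. The vertex $x_i$ of $\Delta$ opposite the facet $i$ satisfies
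$(x_i,e_j)=c_j$ for $j\ne i$. Hence
\begin{equation}
\label{vertex}
|x_i|^2=\sum_{j,k\ne i}\bigl(G(S\setminus i)^{-1}\bigr)_{jk}\,c_jc_k .
\end{equation}
The Gram matrix $G$ of an elliptic diagram has inverse
$\sum_{s\ge0}(\mathrm{Id}-G)^s$, whose entries are non-negative. So for every
neighbour $j$ of $v$,
\begin{equation}
\label{bound}
\rho\ge c_j^2\,\ell(S,j),
\end{equation}
with equality if $j$ is the only neighbour. In particular $\rho\ge1/4$.

Assume now that $\rho\le3/4$. By~\eqref{bound}, each neighbour $j$ of $v$ has
$\ell(S,j)\le3$. If $i\ne j$ is special, the relation $\sum n_ke_k=0$ puts
$e_j$ within distance $1/n_j$ of the span of $S\setminus\{i,j\}$. Thus
$\ell(S,j)\ge n_j^2$, and only nodes with $n_j<2$ need to be considered.

For these nodes we read $\ell$ off the weights in Section~\ref{prelim}. When
$S$ is a tree, it suffices by monotonicity to delete leaves. At a special
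node the result is as follows; the middle row shows where the maximum is
attained.
$$
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|cccccccc}
S & \wt A_d & \wt B_d,\ \wt D_d & \wt C_d & \wt E_6 & \wt E_7 & \wt E_8 &
\wt F_4 & \wt G_2\\ \hline
S\setminus i & A_d & B_d\text{ or }D_d & B_d & E_6 & E_7 & D_8 & B_4 & A_2\\
\ell & \frac2{d+1}\bigl\lfloor\frac{(d+1)^2}4\bigr\rfloor & \max(2,\frac d2) &
d & \frac83 & 3 & 2 & 2 & \frac43
\end{array}
$$
At a node with $1<n_j<2$ we get $\ell=d$ in $\wt B_d$, and $\ell=4$ in
$\wt F_4$ and $\wt G_2$. In $\wt C_d$, with nodes numbered $0,\dots,d$, such
a node $j$ has $\ell=2\max(j,d-j)$. So the only non-special nodes with
$\ell\le3$ are those used in $\wt B_3'$ and $\wt C_2'$.

Suppose that $v$ has a single neighbour $j$. Then
$\rho=\ell\cos^2(\pi/m_j)$, where $\ell\ge4/3$. This is at most $3/4$ exactly
when $m_j=3$ and $\ell\le3$, or $m_j=4$ and $\ell\le3/2$. We obtain all the
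entries of Table~\ref{tab} with $d\ge2$, except $\wt C_2^{\,\circ}$ and
$\wt C_3^{\,\circ}$.

Suppose that $v$ has two neighbours $j,j'$. By~\eqref{vertex}, the Schur
complement of $G(S\setminus i)$ in the Gram matrix of $(S\setminus i)\cup v$
is $1-|x_i|^2>0$. So this diagram is elliptic for every $i$, and contains no
cycle. Hence a shortest path from $j$ to $j'$ in $S$ passes through every
node. That is, $S$ is a path with ends $j,j'$, and $v$ can have no third
neighbour. Both ends have $\ell\le3$, so $S$ is $\wt C_2$ or $\wt C_3$, and
$m_j=m_{j'}=3$ by~\eqref{bound}. Deleting the node $i$ from $\wt C_d$ leaves
$B_i+B_{d-i}$, where $B_1=A_1$ and $B_0$ is empty. By~\eqref{vertex},
$|x_i|^2=i/4+(d-i)/4$. Thus $\rho=d/4$, which gives the two remaining entries.
\end{proof}

\begin{theorem}
The hyperbolic Coxeter polytopes of finite volume that are pyramids over a
product of two simplices are obtained as follows, each exactly once. Choose
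an unordered pair of factors from Table~\ref{tab}, possibly equal, with
$\rho_1+\rho_2\le1$, and identify their nodes $v$. There are $200$ such
pyramids.
\end{theorem}

\begin{proof}
Since $\rho_1,\rho_2\ge1/4$, the inequality $\rho_1+\rho_2\le1$ forces
$\rho_1,\rho_2\le3/4$. The description now follows from Lemmas~\ref{ball}
and~\ref{factors}. Any two of the $16$ factors with $\rho\le1/2$ may be
paired. The $10$ factors with $1/2<\rho\le2/3$ pair with the $4$ having
$\rho\le1/3$. The $12$ factors with $\rho=3/4$ pair with the $2$ having
$\rho=1/4$. The total is $136+40+24=200$.
\end{proof}

\noindent
{\bf Remark.} Sorting the pairs by $n=d_1+d_2+1$ gives
$$
\begin{array}{c|cccccccccccc}
n & 3&4&5&6&7&8&9&10&11&12&13&17\\ \hline
\text{pyramids} & 33&37&35&27&26&16&10&5&5&2&3&1
\end{array}
$$
The pyramid in $\HH^{17}$ comes from two copies of $\wt E_8$. These are the
dimensions of the tables in~\cite{T}, and the total agrees with the count of
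Tumarkin's pyramids in~\cite{GJK}.

\end{document}
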